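\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\def\eps{\varepsilon}

\title{Three-colour Ramsey numbers of tight paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Figaj and {\L}uczak [Journal of Combinatorial Theory, Series B, 2007] states that the three-colour Ramsey number of the cycle on $2n$ vertices is $(4+o(1))n$. We extend this theorem to hypergraphs of every uniformity. For each $k\ge3$, the three-colour Ramsey number of the $k$-uniform tight cycle on $kn$ vertices is $(k+2+o(1))n$, and that of the tight path on $n$ vertices is $(1+2/k+o(1))n$. The corresponding two-colour result is due to Pfenninger.

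The main step is a sharp bound for fractional matchings in monochromatic tight components. To obtain it we adapt the \emph{gadgets} of Freschi, Martin and Treglown, which are small coloured complete graphs whose vertex capacities are chosen by a fixed point argument. Our version uses linear programming duality and the Lefschetz fixed point theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ramsey numbers of paths and cycles}
For a $k$-uniform hypergraph (or \emph{$k$-graph}) $H$, the \emph{Ramsey number} $R_r(H)$ is the least $N$ such that every $r$-edge-colouring of the complete $k$-graph on $N$ vertices contains a monochromatic copy of $H$.

Paths were among the first graphs whose Ramsey numbers were found: in 1967, Gerencs\'er and Gy\'arf\'as~\cite{GG} showed that $R_2(P_n)=\lfloor 3n/2\rfloor-1$. The step from two colours to three took another forty years. Faudree and Schelp~\cite{FS} conjectured the value of $R_3(P_n)$, and the following result confirmed their conjecture asymptotically.

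\begin{theorem}[Figaj and {\L}uczak~\cite{FL}]\label{thm:FL}
We have $R_3(C_{2n})=(4+o(1))n$ and $R_3(P_n)=(2+o(1))n$.
\end{theorem}

For large $n$, the exact values were obtained by Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} for paths, and by Benevides and Skokan~\cite{BS} for even cycles.

We study the same question for hypergraphs. The \emph{tight path} $P^{(k)}_n$ has $n$ linearly ordered vertices, and its edges are all sets of $k$ consecutive vertices. The \emph{tight cycle} $C^{(k)}_n$ is defined in the same way from a cyclic order.

Both $P^{(k)}_{kn}$ and $C^{(k)}_{kn}$ contain $n$ disjoint edges, which leads to a standard lower bound. Take disjoint sets $A_1,\dots,A_r$ with $|A_1|=\dots=|A_{r-1}|=n-1$ and $|A_r|=kn-1$. Give each $k$-subset $e$ of their union the least colour $i$ such that $e$ meets $A_i$. For $i<r$ every edge of colour $i$ meets $A_i$, and every edge of colour $r$ lies inside $A_r$. So no colour contains $n$ disjoint edges, and
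\begin{equation}\label{eq:lower}
R_r\bigl(C^{(k)}_{kn}\bigr)\ge R_r\bigl(P^{(k)}_{kn}\bigr)\ge kn+(r-1)(n-1).
\end{equation}
By a theorem of Alon, Frankl and Lov\'asz~\cite{AFL}, the right-hand side is exactly the Ramsey number of a matching with $n$ edges.

For two colours, \eqref{eq:lower} is asymptotically sharp. This was proved for $k=3$ by Haxell, {\L}uczak, Peng, R\"odl, Ruci\'nski and Skokan~\cite{HLPRRS}, for $k=4$ by Lo and Pfenninger~\cite{LP}, and then in general by Pfenninger.

\begin{theorem}[Pfenninger~\cite{Pf}]\label{thm:Pf}
For every $k\ge3$ we have $R_2\bigl(C^{(k)}_{kn}\bigr)=(k+1+o(1))n$.
\end{theorem}

\subsubsection{The three-colour case}
To our knowledge, the three-colour problem has been open for every $k\ge3$. The best upper bound we are aware of is $R_3(C^{(k)}_{kn})\le(3k+o(1))n$. It follows by applying the Erd\H{o}s--Gallai type theorem of Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM} to the largest colour class. Our main result determines the asymptotics in every uniformity.

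\begin{theorem}\label{thm:main}
For every $k\ge3$, as $n\to\infty$,
$$R_3\bigl(C^{(k)}_{kn}\bigr)=(k+2+o(1))n\qquad\text{and}\qquad R_3\bigl(P^{(k)}_{n}\bigr)=\Bigl(1+\frac2k+o(1)\Bigr)n.$$
\end{theorem}

Setting $k=2$ in these formulas gives Theorem~\ref{thm:FL}. Since the lower bound only uses a perfect matching, we also obtain the following.

\begin{corollary}\label{cor:sub}
Let $k\ge3$. Every subgraph $H$ of $C^{(k)}_{kn}$ which contains $n$ disjoint edges satisfies $R_3(H)=(k+2+o(1))n$.
\end{corollary}

For example, if $k-\ell$ divides $k$, this applies to the \emph{$\ell$-cycle} on $kn$ vertices, in which consecutive edges overlap in $\ell$ vertices.

\subsection{Fractional matchings in tight components}
Call two edges of a $k$-graph \emph{adjacent} if they share $k-1$ vertices. The connected components of this adjacency relation are the \emph{tight components}. In an edge-coloured $k$-graph, a \emph{monochromatic tight component} is a tight component of one of the colour classes.

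A method going back to {\L}uczak~\cite{Lu} reduces Theorem~\ref{thm:main} to finding a large fractional matching in a single monochromatic tight component. The following theorem provides one, and it is the core of the paper.

\begin{theorem}\label{thm:frac}
Let $M\ge k\ge2$. In every $3$-edge-colouring of the complete $k$-graph on $M$ vertices, some monochromatic tight component has a fractional matching of weight at least $M/(k+2)$.
\end{theorem}

The bound is attained when $M=(k+2)n$: use the colouring above with parts of sizes $n$, $n$ and $kn$.

Our proof builds on an idea from the work of Freschi, Martin and Treglown~\cite{FMT} on Ramsey numbers of graph tilings. They reduce their problem to \emph{gadgets}: small edge-coloured complete graphs with a capacity on each vertex, in which all colours have fractional tilings of the same size. They find suitable capacities with the Poincar\'e--Miranda theorem, working in a cube with one coordinate for each colour.

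In our setting the tight components take the place of the colours. There can be arbitrarily many of them, and which ones are relevant depends on the gadget. We therefore replace the cube by a three-dimensional complex built from the components, and we use the Lefschetz fixed point theorem. We also combine the gadgets with linear programming duality, rather than removing them inductively as in~\cite{FMT}.

Several other ideas should be credited. Linear programs on bounded templates are also used for Ramsey numbers of tilings by Liu, Turevskii, Wang and Yan~\cite{LTWY}. The proof in~\cite{AFL} is topological, and Pfenninger's proof of Theorem~\ref{thm:Pf} has a topological ingredient of Hex type. Building a map one skeleton at a time before applying a fixed point theorem is familiar from the work of Aharoni and Haxell~\cite{AH}. For a recent robust form of the Alon--Frankl--Lov\'asz theorem, concerning matchings with no connectivity requirement, see Keevash and Michaeli~\cite{KM}.

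\smallskip
{\noindent\bf Remark.}
The four-colour analogue of Theorem~\ref{thm:frac}, with $M/(k+3)$ in place of $M/(k+2)$, is false for $k=2$. In the usual $4$-colouring of a blow-up of the affine plane of order $3$, every monochromatic component has at most $M/3$ vertices, so its fractional matchings have weight at most $M/6$. We do not address four or more colours, tight cycles whose length is not divisible by $k$, or the lower order terms in Theorem~\ref{thm:main}.

\smallskip
{\noindent\bf Notation.}
We identify a $k$-graph with its edge set, and write $F+v$ for $F\cup\{v\}$. The colours are always $1,2,3$. For $z,p\in\mathbb R^V$ and $W\subseteq V$, let $z(W):=\sum_{v\in W}z_v$ and $p\cdot z:=\sum_{v\in V}p_vz_v$. All distances are measured in the $\ell_1$-norm $\|\cdot\|$. The $d$-skeleton of a polytope or polyhedral complex $K$ is denoted by $K^{(d)}$. All maps between topological spaces are continuous. We write $a\ll b$ to mean that $a>0$ is sufficiently small in terms of $b$.

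\smallskip
{\noindent\bf Organisation of the paper.}
Section~\ref{sec:tools} collects the tools we need. Gadgets are introduced in Section~\ref{sec:gadgets} and used to prove Theorem~\ref{thm:frac} in Section~\ref{sec:frac}. In Section~\ref{sec:robust} we pass from complete to almost complete $k$-graphs, and in Section~\ref{sec:main} we deduce Theorem~\ref{thm:main}.

\section{Useful tools}\label{sec:tools}

\subsection{Fractional matchings and covers}
Let $C$ be a $k$-graph on $V$ and let $z\in\mathbb R_{\ge0}^V$. A \emph{fractional matching of $C$ with capacity $z$} is a function $w:C\to\mathbb R_{\ge0}$ such that $\sum_{e\ni v}w(e)\le z_v$ for all $v\in V$. Its \emph{weight} is $\sum_{e\in C}w(e)$. If no capacity is specified then $z_v=1$ for all $v$, and $\nu^*(C)$ denotes the largest weight in this case. A \emph{fractional cover} of $C$ is a vector $p\in[0,1]^V$ with $p(e)\ge1$ for every $e\in C$.

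\begin{fact}[Linear programming duality]\label{fact:LP}
If $p$ is a fractional cover of $C$, then every fractional matching of $C$ with capacity $z$ has weight at most $p\cdot z$. Moreover, $C$ has a fractional cover $p$ with $p(V)=\nu^*(C)$.
\end{fact}

\subsection{Topological tools}
A space $K$ is \emph{$d$-connected} if it is non-empty and, for each $1\le i\le d+1$, every map from the boundary of an $i$-dimensional ball to $K$ extends to the ball. The next two statements can be found in~\cite{Ha}.

\begin{fact}\label{fact:top}
The $d$-skeleton of a contractible finite polyhedral complex is $(d-1)$-connected. Every map from a finite complex of dimension at most $d$ to a $d$-connected space is null-homotopic.
\end{fact}

\begin{theorem}[Lefschetz]\label{thm:lef}
Every null-homotopic map from a non-empty finite simplicial complex to itself has a fixed point.
\end{theorem}

Indeed, such a map has Lefschetz number $1$. We also need a standard approximate selection lemma (see~\cite{Go} for much more general versions). We include the short proof.

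\begin{lemma}\label{lem:select}
Let $X\subseteq\mathbb R^m$ be a compact polyhedron of dimension at most $d$. Suppose that each $x\in X$ is assigned a $(d-1)$-connected subspace $B(x)$ of a space $K$. Suppose also that each $x\in X$ has an open neighbourhood $U_x$ in $X$ such that $B(x')\subseteq B(x)$ for all $x'\in U_x$. Then for every $\eta>0$ there is a map $s:X\to K$ with the following property: for each $x\in X$ there is $x'\in X$ with $\|x-x'\|<\eta$ and $s(x)\in B(x')$.
\end{lemma}

\begin{proof}
We first choose $\eta=\eta_d>\eta_{d-1}>\dots>\eta_0>0$. Given $\eta_i$, the sets
$$U_x^i:=\{x'\in U_x:\|x'-x\|<\eta_i\}$$
form an open cover of $X$. By compactness we can choose $\eta_{i-1}<\eta_i$ so that every subset of $X$ of diameter at most $3\eta_{i-1}$ lies in one of them. Fix a triangulation of $X$ whose simplices have diameter less than $\eta_0$.

By induction on $i$, we define $s$ on each $i$-simplex $\sigma$, and choose $x_\sigma\in X$ such that $s(\sigma)\subseteq B(x_\sigma)$ and every point of $\sigma$ is at distance less than $\eta_i$ from $x_\sigma$. If $\sigma$ is a vertex, let $x_\sigma:=\sigma$ and let $s(\sigma)$ be any point of $B(\sigma)$.

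Let $i\ge1$. The set consisting of $\sigma$ and the points $x_\tau$, for the facets $\tau$ of $\sigma$, has diameter at most $3\eta_{i-1}$. So it lies in $U^i_{x_\sigma}$ for some $x_\sigma\in X$. Then $B(x_\tau)\subseteq B(x_\sigma)$ for every facet $\tau$, so $s$ maps the boundary of $\sigma$ into $B(x_\sigma)$. Since $i\le d$, we can extend $s$ to a map from $\sigma$ to $B(x_\sigma)$.
\end{proof}

\subsection{Hypersimplices}\label{sec:hyper}
For a finite set $V$ and an integer $0<t<|V|$, let
$$Q_t:=\{z\in[0,1]^V:z(V)=t\}.$$
The vertices of this polytope are the indicator vectors of the $t$-subsets of $V$, and we identify each such set with its indicator vector.

The faces of $Q_t$ are obtained by fixing some coordinates to be $0$ or $1$. Thus a face of positive dimension is given by disjoint sets $I,D\subseteq V$ with $|I|<t<|I|+|D|$. It consists of the points of $Q_t$ that equal $1$ on $I$ and $0$ outside $I\cup D$. Its dimension is $|D|-1$, and its vertices are the $t$-sets $I\cup S$ with $S\subseteq D$. In particular, $Q_t^{(d)}$ is the set of points of $Q_t$ with at most $d+1$ coordinates in the open interval $(0,1)$.

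\subsection{Shadows and sampling}
The \emph{shadow} $\partial C$ of a $k$-graph $C$ is the family of $(k-1)$-sets contained in an edge of $C$.

\begin{fact}\label{fact:KK}
Every non-empty $k$-graph $C$ satisfies $|C|\le|C|^{1/k}|\partial C|$.
\end{fact}

\begin{proof}
Write $|C|=\binom xk$ with $x\ge k$ real. Lov\'asz's form of the Kruskal--Katona theorem~\cite{Lo} gives $|\partial C|\ge\binom{x}{k-1}=k|C|/(x-k+1)$. Moreover, $(x-k+1)^k\le k!\,|C|\le k^k|C|$.
\end{proof}

\begin{fact}[Hoeffding~\cite{Ho}]\label{fact:Ho}
Let $p\in[0,1]^V$ and $\gamma>0$, and let $S$ be a uniformly random $M$-subset of $V$. Then $\mathbb P\bigl[p(S)\ge(p(V)/|V|+\gamma)M\bigr]\le e^{-2\gamma^2M}$.
\end{fact}

\subsection{Regular slices}\label{sec:slices}
We use two results of Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM} as black boxes, and only in Section~\ref{sec:main}. We refer to that paper for the definition of hypergraph regularity and recall just the features that we need.

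A \emph{$(t_0,t_1,\eps,\eps_k,s)$-regular slice} for a $k$-graph $G$ is a regular $(k-1)$-complex $\mathcal J$ on $V(G)$. Its vertices are partitioned into $t$ \emph{clusters} of equal size, where $t_0\le t\le t_1$, and its densities are all at least $1/t_1$. The $k$-graph $G$ is $(\eps_k,s)$-regular with respect to all but at most $\eps_k\binom tk$ of the $k$-sets of clusters.

For a $k$-set $T$ of clusters, let $K_T$ be the family of $k$-sets of vertices that have one vertex in each cluster of $T$ and have all their $(k-1)$-subsets in $\mathcal J$. The family $K_T$ does not depend on $G$. By the counting lemma, it is non-empty when $\eps\ll1/t_1$ and $|V(G)|$ is large. The \emph{relative density} of $G$ on $T$ is $|G\cap K_T|/|K_T|$.

The \emph{reduced $k$-graph} $\mathcal R_d(G)$ has the clusters as its vertices. Its edges are the $k$-sets $T$ with respect to which $G$ is $(\eps_k,s)$-regular and has relative density at least $d$.

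\begin{lemma}[Regular Slice Lemma~\cite{ABCM}]\label{lem:slice}
Let $k\ge3$, $t_0\in\mathbb N$ and $\eps_k>0$, and let $s:\mathbb N\to\mathbb N$ and $\eps:\mathbb N\to(0,1]$ be functions. There exist $t_1,N_0\in\mathbb N$ such that the following holds for every $N\ge N_0$ divisible by $t_1!$. If $G_1,G_2,G_3$ are edge-disjoint $k$-graphs on a common set of $N$ vertices, then there is one complex $\mathcal J$ which is a $(t_0,t_1,\eps(t_1),\eps_k,s(t_1))$-regular slice for each $G_i$.
\end{lemma}

\begin{lemma}[Cycle Embedding Lemma~\cite{ABCM}]\label{lem:embed}
Let $k\ge3$, and suppose that
$$\eps_k\ll\psi,d,1/k\qquad\text{and}\qquad 1/N\ll1/s,\eps\ll1/t_1,\eps_k.$$
Let $\mathcal J$ be a $(t_0,t_1,\eps,\eps_k,s)$-regular slice with $t$ clusters for a $k$-graph $G$ on $N$ vertices. If a tight component of $\mathcal R_d(G)$ has a fractional matching of weight $\mu$, then $G$ contains $C^{(k)}_\ell$ for every multiple $\ell$ of $k$ with $k<\ell\le(1-\psi)k\mu N/t$.
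\end{lemma}

Tight components are defined in~\cite{ABCM} using tight walks. This agrees with our definition, because a tight walk can cycle through the vertices of an edge and so leave it through any $(k-1)$-subset.

\section{Gadgets}\label{sec:gadgets}

Throughout this section, fix $k\ge2$ and a $3$-edge-coloured complete $k$-graph $G$ on a set $V$ with $|V|\ge k+3$. Let $\mathcal C$ be the set of monochromatic tight components of $G$, which we simply call \emph{components}. Each edge $e$ lies in exactly one component, denoted by $C(e)$. Note that the edges of $G$ are precisely the vertices of the polytope $Q_k$.

\subsection{Gadgets and the components they serve}

\begin{define}[Gadget]
A \emph{gadget} is a capacity $z\in[0,1]^V$ with $z(V)=k+2$ that has at most four coordinates in $(0,1)$. Thus the set of gadgets is $Q_{k+2}^{(3)}$. A gadget $z$ \emph{serves} a component $C$ if $C$ has a fractional matching of weight $1$ with capacity $z$.
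\end{define}

A gadget has at most $k+5$ non-zero coordinates, so it may be viewed as a small coloured complete $k$-graph with vertex capacities.

\begin{example}
Consider the colouring from the introduction with $r=3$. Give capacity $1$ to one vertex of $A_1$, one vertex of $A_2$ and $k$ vertices of $A_3$. The resulting gadget serves a component of each colour. It is the counterpart of the lexicographic gadget of~\cite{FMT}.
\end{example}

We now associate with each gadget $z$ a subcomplex $B(z)$ of $Q_k$ whose vertices lie in components served by $z$. Let $I(z):=\{v\in V:z_v=1\}$. The coordinates of $z$ in $(0,1)$ have an integer sum, which is at most $3$. Hence $|I(z)|\ge k-1$.

For a $(k-1)$-set $F\subseteq I(z)$ and a vertex $v\in V\setminus F$, let $W_F(v)$ be the set of all $w\in V\setminus F$ such that $F+w$ has the same colour as $F+v$. Set
$$N_F(z):=\bigl\{v\in V\setminus F:\ z_v\ge1/2\ \text{ and }\ z(W_F(v))\ge1\bigr\}.$$
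Since $v\in W_F(v)$, we have $I(z)\setminus F\subseteq N_F(z)$.

Let $S_F(z)$ be the convex hull of the edges $F+v$ with $v\in N_F(z)$. This is a simplex and a face of $Q_k$. Let $S(z)$ be the convex hull of the $k$-subsets of $I(z)$. This is also a face of $Q_k$, and it is empty if $|I(z)|=k-1$. Finally, define
$$B(z):=S(z)\cup\bigcup_{F\subseteq I(z),\ |F|=k-1}S_F(z).$$

\begin{lemma}\label{lem:B}
For every gadget $z$ the following hold.
\begin{itemize}
\item[(i)] If an edge $e$ is a vertex of $B(z)$, then $z$ serves $C(e)$.
\item[(ii)] $B(z)$ is non-empty and contractible.
\item[(iii)] $B(z')\subseteq B(z)$ for every gadget $z'$ sufficiently close to $z$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $e\subseteq I(z)$, give $e$ weight $1$. Otherwise $e=F+v$ for some $(k-1)$-set $F\subseteq I(z)$ and some $v\in N_F(z)$. Put $W:=W_F(v)$. The edges $F+w$ with $w\in W$ are pairwise adjacent and have the same colour, so they all lie in $C(e)$. Give $F+w$ the weight $z_w/z(W)$. The total weight is $1$. Each vertex of $F$ carries weight $1$, and each $w\in W$ carries weight at most $z_w$ because $z(W)\ge1$.

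(ii) Suppose first that $|I(z)|=k-1$, and put $F:=I(z)$. Then $z$ has exactly four coordinates in $(0,1)$, and they sum to $3$. As there are only three colours, two of the four corresponding vertices, say $a$ and $b$, are such that $F+a$ and $F+b$ have the same colour. The other two coordinates sum to less than $2$, so $z_a+z_b>1$. Assuming $z_a\ge z_b$, we obtain $a\in N_F(z)$. Thus $B(z)=S_F(z)$ is a non-empty simplex.

Now suppose that $|I(z)|\ge k$, so that $S(z)$ is a non-empty convex polytope. Each simplex $S_F(z)$ meets $S(z)$ in a non-empty face, namely the one spanned by the edges $F+v$ with $v\in I(z)\setminus F$. If $F\ne F'$, then any point of $S_F(z)\cap S_{F'}(z)$ equals $1$ on $F\cup F'$. This set has at least $k$ elements and lies in $I(z)$, so any such point belongs to $S(z)$.

Hence the simplices $S_F(z)$ are pairwise disjoint outside $S(z)$. Each of them deformation retracts onto its intersection with $S(z)$. Together these give a deformation retraction of $B(z)$ onto $S(z)$, so $B(z)$ is contractible.

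(iii) Each of the finitely many conditions $z_v=1$, $z_v\ge1/2$ and $z(W_F(v))\ge1$ defines a closed set. So every condition that fails at $z$ also fails at all nearby $z'$. For such $z'$ we have $I(z')\subseteq I(z)$, and $N_F(z')\subseteq N_F(z)$ for every $(k-1)$-set $F\subseteq I(z')$.
\end{proof}

\subsection{The complex of components}
Next we construct the space on which the fixed point theorem will be applied.

\begin{define}[The complex $Y$]
Let $Y$ be the simplicial complex on the vertex set $\mathcal C$ whose faces are the sets consisting of at most two components of colour $1$, at most one of colour $2$ and at most one of colour $3$. For a face $\Psi$ of $Q_k$, let $Y[\Psi]$ be the subcomplex of $Y$ induced by the components $C(e)$, where $e$ ranges over the vertices of $\Psi$.
\end{define}

The complex $Y$ has dimension at most $3$. We regard its points as probability vectors $y=(y_C)_{C\in\mathcal C}$ whose support is a face of $Y$.

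The special role of colour $1$ is explained by the colouring of $K_4$ with three perfect matchings, which has two components in each colour. If a face could contain only one component of each colour, these six components would span a $2$-sphere. Allowing two components of colour $1$ fills in this sphere.

\begin{lemma}\label{lem:rho}
There is a map $\rho:Q_k^{(4)}\to Y$ such that $\rho(\Psi)\subseteq Y[\Psi]$ for every face $\Psi$ of $Q_k$ of dimension at most $4$.
\end{lemma}

\begin{proof}
We first show that $Y[\Psi]$ is contractible for every such face $\Psi$. This is clear if $\Psi$ is a vertex. Otherwise let $I$ and $D$ describe $\Psi$ as in Section~\ref{sec:hyper}, and put $j:=k-|I|$. Then $|D|\le5$ and $1\le j\le|D|-1$, and the vertices of $\Psi$ are the edges $I\cup S$ with $S\subseteq D$ and $|S|=j$.

\smallskip
\noindent{\bf Case 1:} $j=1$ or $j=|D|-1$.

Any two of these edges are adjacent in $G$. So they lie in at most one component of each colour, and $Y[\Psi]$ is a simplex.

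\smallskip
\noindent{\bf Case 2:} $(|D|,j)\in\{(4,2),(5,2),(5,3)\}$.

Identify the edge $I\cup S$ with the pair $S$ if $j=2$, and with the pair $D\setminus S$ if $j=3$. This gives a $3$-edge-colouring of the complete graph on $D$. Two pairs with a common element correspond to adjacent edges of $G$. Hence all pairs in a monochromatic connected subgraph of this graph correspond to edges in a single member of $\mathcal C$. Since $|D|\le5$, it follows that $Y[\Psi]$ has at most two vertices of each colour.

Suppose that $Y[\Psi]$ has a vertex $C$ of colour $1$. Adding $C$ to any face of $Y[\Psi]$ gives a face of $Y[\Psi]$, so $Y[\Psi]$ is a cone with apex $C$.

If there is no such vertex, the complete graph on $D$ is coloured with $2$ and $3$ only. A graph or its complement is connected, so one of these colours forms a connected spanning subgraph. Then $Y[\Psi]$ has exactly one vertex $C$ of that colour, and again it is a cone with apex $C$.

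\smallskip
So $Y[\Psi]$ is contractible in all cases. Now set $\rho(e):=C(e)$ for each vertex $e$ of $Q_k$, and extend $\rho$ over the faces in order of increasing dimension. When we reach $\Psi$, its boundary is already mapped into $Y[\Psi]$, since $Y[\Psi']\subseteq Y[\Psi]$ whenever $\Psi'\subseteq\Psi$. As $Y[\Psi]$ is contractible, we can extend $\rho$ to a map from $\Psi$ to $Y[\Psi]$.
\end{proof}

\subsection{Choosing the capacity}
Let $u\in Q_{k+2}$ be the uniform capacity, given by $u_v:=(k+2)/|V|$ for all $v\in V$. Suppose that each component assigns its own prices to the vertices. The main lemma of this section finds a gadget that serves some component and, at the prices of that component, costs barely more than $u$.

\begin{lemma}\label{lem:cheap}
Let $p_C\in[0,1]^V$ be given for each $C\in\mathcal C$, and let $\eta>0$. Then there are a gadget $z'$ and a component $C$ served by $z'$ such that
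$$p_C\cdot z'\le p_C\cdot u+(2k+5)\eta.$$
\end{lemma}

\begin{proof}
For $y\in Y$, let $p_y:=\sum_{C\in\mathcal C}y_Cp_C\in[0,1]^V$. We construct maps
$$Y\xrightarrow{\ g\ }Q_{k+2}^{(3)}\xrightarrow{\ h\ }Q_k^{(4)}\xrightarrow{\ \rho\ }Y,$$
where $\rho$ is given by Lemma~\ref{lem:rho}.

For $y\in Y$, let $\Phi(y)$ be the face of $Q_{k+2}$ on which the linear function $z\mapsto p_y\cdot z$ is minimised. A vertex of $Q_{k+2}$ that is not a minimiser for $y$ is not a minimiser for any nearby point. So $\Phi(y')\subseteq\Phi(y)$ for all $y'$ close to $y$. By Fact~\ref{fact:top}, the skeleton $\Phi(y)^{(3)}$ is $2$-connected. Since $Y$ has dimension at most $3$, Lemma~\ref{lem:select} gives a map $g:Y\to Q^{(3)}_{k+2}$ with the following property.
\begin{itemize}
\item[$(\alpha_1)$] For each $y\in Y$ there is $y'\in Y$ with $\|y-y'\|<\eta$ and $g(y)\in\Phi(y')$.
\end{itemize}

By Lemma~\ref{lem:B}(ii) and Fact~\ref{fact:top}, the skeleton $B(z)^{(3)}$ is $2$-connected for every gadget $z$. Together with Lemma~\ref{lem:B}(iii), this allows us to apply Lemma~\ref{lem:select} to the three-dimensional polyhedron $Q_{k+2}^{(3)}$. We obtain a map $h:Q_{k+2}^{(3)}\to Q_k^{(3)}\subseteq Q_k^{(4)}$ with the following property.
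\begin{itemize}
\item[$(\alpha_2)$] For each gadget $z$ there is a gadget $z'$ with $\|z-z'\|<\eta$ and $h(z)\in B(z')^{(3)}$.
\end{itemize}

The space $Q_k^{(4)}$ is $3$-connected and $Y$ has dimension at most $3$. So $h\circ g:Y\to Q_k^{(4)}$ is null-homotopic by Fact~\ref{fact:top}, and therefore $\rho\circ h\circ g:Y\to Y$ is null-homotopic too. By Theorem~\ref{thm:lef}, the latter map has a fixed point $y$. Put $z:=g(y)$, and let $y'$ and $z'$ be given by $(\alpha_1)$ and $(\alpha_2)$.

The point $h(z)$ lies in a face $\Psi$ of $B(z')$ of dimension at most $3$. Hence $y=\rho(h(z))\in Y[\Psi]$. So every component $C$ with $y_C>0$ is of the form $C(e)$ for a vertex $e$ of $B(z')$. By Lemma~\ref{lem:B}(i),
\begin{equation}\label{eq:serve}
z'\text{ serves every component $C$ with }y_C>0.
\end{equation}

It remains to compare costs. As $z\in\Phi(y')$ and $u\in Q_{k+2}$, we have $p_{y'}\cdot(z-u)\le0$. Every coordinate of $p_y-p_{y'}$ has absolute value at most $\|y-y'\|<\eta$, and $\|z-u\|\le2(k+2)$. Thus
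\begin{align*}
\sum_{C\in\mathcal C}y_C\,p_C\cdot(z'-u)&=p_{y'}\cdot(z-u)+(p_y-p_{y'})\cdot(z-u)+p_y\cdot(z'-z)\\
&\le0+2(k+2)\eta+\eta.
\end{align*}
Since $y$ is a probability vector, some $C$ with $y_C>0$ satisfies $p_C\cdot(z'-u)\le(2k+5)\eta$. By~\eqref{eq:serve}, this component is served by $z'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:frac}}\label{sec:frac}

If $M\le k+2$, a single edge gives the required weight. So assume that $M\ge k+3$, and use the notation of Section~\ref{sec:gadgets} with $|V|=M$.

By Fact~\ref{fact:LP}, each component $C$ has a fractional cover $p_C\in[0,1]^V$ with $p_C(V)=\nu^*(C)$. Given $\eta>0$, apply Lemma~\ref{lem:cheap} to these vectors to obtain a gadget $z'$ and a component $C$ served by $z'$. As $C$ has a fractional matching of weight $1$ with capacity $z'$, Fact~\ref{fact:LP} gives $p_C\cdot z'\ge1$. Therefore
$$1\le p_C\cdot u+(2k+5)\eta=\frac{k+2}{M}\,\nu^*(C)+(2k+5)\eta.$$
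There are finitely many components and $\eta>0$ is arbitrary. Hence $\max_{C\in\mathcal C}\nu^*(C)\ge M/(k+2)$, as required.\qed

\section{A robust version of Theorem~\ref{thm:frac}}\label{sec:robust}

The reduced $k$-graph produced by the regularity method may have some edges missing. We deal with this by sampling. The key point is that a bounded number of components contain almost all of the edges, so a union bound over these components is affordable.

\begin{lemma}\label{lem:robust}
For every $k\ge2$ and $\gamma>0$ there exist $\delta>0$ and $t_0\in\mathbb N$ such that the following holds. Let $R$ be a $3$-edge-coloured $k$-graph on $t\ge t_0$ vertices with at least $(1-\delta)\binom tk$ edges. Then some monochromatic tight component $C$ of $R$ satisfies $\nu^*(C)\ge\bigl(\frac1{k+2}-\gamma\bigr)t$.
\end{lemma}

\begin{proof}
Choose an integer $M$ so large that
\begin{equation}\label{eq:M}
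M>2(6k+1)\qquad\text{and}\qquad M^{k(k+1)}e^{-2\gamma^2M}<1/2.
\end{equation}
Set $\delta:=M^{-k-1}$ and $t_0:=M$. Suppose that $R$ is a counterexample. By Fact~\ref{fact:LP}, every monochromatic tight component $C$ of $R$ has a fractional cover $p_C\in[0,1]^{V(R)}$ with $p_C(V(R))<\bigl(\frac1{k+2}-\gamma\bigr)t$.

Call $C$ \emph{large} if $|C|\ge(\delta t)^k$, and \emph{small} otherwise. There are at most $\delta^{-k}=M^{k(k+1)}$ large components. By Fact~\ref{fact:KK}, a small component satisfies $|C|\le\delta t|\partial C|$. Distinct components of the same colour have disjoint shadows. As $t\ge2k$, the total number of edges in small components is therefore at most
$$3\delta t\binom t{k-1}\le6k\delta\binom tk.$$
Call a $k$-subset of $V(R)$ \emph{bad} if it is not an edge of a large component. There are at most $(6k+1)\delta\binom tk$ bad sets.

Let $S$ be a uniformly random $M$-subset of $V(R)$. The probability that $S$ contains a bad set is at most $(6k+1)\delta M^k$, which is less than $1/2$ by~\eqref{eq:M}. By Fact~\ref{fact:Ho} and~\eqref{eq:M}, the probability that $p_C(S)\ge M/(k+2)$ for some large $C$ is also less than $1/2$. Fix a set $S$ for which neither event occurs.

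Then $R[S]$ is a $3$-edge-coloured complete $k$-graph on $M$ vertices, and each of its monochromatic tight components $C'$ is contained in a large component $C$ of $R$. The restriction of $p_C$ to $S$ is a fractional cover of $C'$. So $\nu^*(C')\le p_C(S)<M/(k+2)$ for every $C'$, contradicting Theorem~\ref{thm:frac}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with the upper bound for cycles. Fix $k\ge3$ and $\beta>0$, and choose $\gamma>0$ so small that
\begin{equation}\label{eq:gamma}
(1-\gamma)\Bigl(\frac1{k+2}-\gamma\Bigr)\Bigl(k+2+\frac\beta2\Bigr)\ge1.
\end{equation}
Let $\delta$ and $t_0$ be given by Lemma~\ref{lem:robust}. Choose $\eps_k\le\delta/3$ small enough for Lemma~\ref{lem:embed} with $\psi:=\gamma$ and $d:=1/3$. Choose functions $s$ and $\eps$ such that, for every $t_1$, the values $1/s(t_1)$ and $\eps(t_1)$ are small enough in terms of $t_1$ and $\eps_k$ for the statements in Section~\ref{sec:slices} to apply. Let $t_1$ be given by Lemma~\ref{lem:slice}, and let $n$ be sufficiently large.

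Consider a $3$-edge-coloured complete $k$-graph on at least $(k+2+\beta)n$ vertices. After deleting fewer than $t_1!$ vertices, we may assume that the number $N$ of vertices is divisible by $t_1!$ and satisfies $N\ge(k+2+\beta/2)n$. Let $G_1,G_2,G_3$ be the colour classes. By Lemma~\ref{lem:slice} they have a common regular slice, with $t\ge t_0$ clusters.

Define a $k$-graph $R$ on the clusters, whose edges are the $k$-sets $T$ with respect to which all of $G_1,G_2,G_3$ are $(\eps_k,s(t_1))$-regular. Then $R$ has at least $(1-3\eps_k)\binom tk\ge(1-\delta)\binom tk$ edges. For each edge $T$, the three relative densities on $T$ sum to $1$. Give $T$ a colour $i$ for which $G_i$ has relative density at least $1/3$. The edges of $R$ of colour $i$ then form a subgraph of $\mathcal R_{1/3}(G_i)$.

By Lemma~\ref{lem:robust}, there is a colour $i$ such that some tight component of $\mathcal R_{1/3}(G_i)$ has a fractional matching of weight $\mu\ge\bigl(\frac1{k+2}-\gamma\bigr)t$. By~\eqref{eq:gamma},
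$$(1-\gamma)\frac{k\mu N}{t}\ge kn.$$
So Lemma~\ref{lem:embed} gives a copy of $C^{(k)}_{kn}$ in $G_i$. Hence $R_3(C^{(k)}_{kn})\le\lceil(k+2+\beta)n\rceil$ for all large $n$. As $\beta>0$ was arbitrary, this and~\eqref{eq:lower} show that $R_3(C^{(k)}_{kn})=(k+2+o(1))n$.

Finally, $P^{(k)}_n$ contains $P^{(k)}_{k\lfloor n/k\rfloor}$ and is contained in $C^{(k)}_{k\lceil n/k\rceil}$. By~\eqref{eq:lower} and the result for cycles,
$$(k+2)\lfloor n/k\rfloor-2\le R_3\bigl(P^{(k)}_n\bigr)\le(k+2+o(1))\lceil n/k\rceil,$$
which gives the result for paths.\qed

\smallskip
Corollary~\ref{cor:sub} follows at once. The upper bound passes to subgraphs of $C^{(k)}_{kn}$, and the colouring that proves~\eqref{eq:lower} has no monochromatic matching with $n$ edges.

\end{document}
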